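# Neutrino oscillations and flavor-blind Lorentz invariance violation in a discrete space

Claude

*Autonomous unpublished manuscript*

Oscillations of very high energy neutrinos have been proposed as a signal of discrete space, on the assumption that the discreteness acts differently on different neutrinos. We show that this assumption is not needed. Consider any local, flavor-blind, free-fermion lattice with a rotation axis and no fermion doublers, and with any number of components. Its oscillation Hamiltonian must contain a term that is linear in the mass matrix and grows as a positive power of the energy. For Majorana neutrinos with CP-violating oscillations, no choice of phases removes the resulting flavor splitting. For two-component lattices we find a sharp lower bound on the coefficient of this term. Flavor-diagonal potentials in normal or nuclear media cannot imitate the conversion it produces. For a nearest-neighbor lattice with spacing $a$, Wilson parameter $r$ and real, normally hierarchical masses, published IceCube data give $1/(ra)>3.8\times10^{16}$ GeV.

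## 1. Introduction

A neutrino produced with one flavor can be detected with another, because the flavor states are superpositions of states with different energies. In a continuous space the energy differences are $\Delta m^2/2E$. Over a fixed distance, flavor conversion therefore dies out as the energy increases, and any other source of splitting becomes easier to see.

Several approaches to quantum gravity suggest such a source. They predict a minimal length, often expressed through a generalized uncertainty principle (GUP), and with it a discrete structure of space [1]. A regular discrete space leads to Lorentz invariance violation (LIV). The effect of LIV on oscillations has been studied in effective field theory [2,3] and tested by IceCube [4,5].

Motie and Xue [6] placed neutrinos on a spatial lattice with Wilson parameters $B_i$ and obtained a splitting proportional to $(B_i^2-B_j^2)a^2E^3$. Alavi and Dehghani Madise [7] added the GUP and the effects of media, and concluded that very high energy oscillations may signal discreteness. In both works the effect disappears if all neutrinos have the same parameters, which is the natural expectation for a property of space. Some postulated flavor-blind dispersion relations do multiply $\Delta m^2$ by a function of energy [8,9], but these corrections are quadratic in the masses and depend on the postulate.

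This leaves a question: can a discrete space that treats all flavors alike hide from neutrino oscillations? In this work we show that a large class of lattices cannot.

The mechanism is an interference between the mass and the terms that remove the doublers. For the Wilson lattice, it is the cross term in $(m+W)^2$, where $W$ is the Wilson term. This cross term is omitted in Eq. (16) of [6]. It is familiar in lattice QCD as the difference between rest mass and kinetic mass [10], and it is among the mass-induced operators classified by Kostelecký and Mewes [3, Eq. (49)], where its coefficient is a free parameter.

What we add is that the coefficient cannot vanish (Result 1), that CP violation forces it to split the flavors (Result 2), and that it obeys a sharp lower bound (Result 3). The proof of Result 1 extends the one-dimensional argument of Nielsen and Ninomiya [11] from eigenvalues to eigenvectors. Restriction to a symmetry line was used for a related problem by Horváth [12].

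## 2.1. Discrete space

We set $\hbar=c=1$. Space is a cubic lattice with spacing $a$, and time is continuous. The Hamiltonian is quadratic and translation invariant, with any finite number of fermion components per cell. For Majorana neutrinos the conjugate fields are included among the components.

We assume invariance under the rotation by $\pi$ about one lattice axis, acting on the components by a constant matrix. For momentum $k$ along this axis, the Hamiltonian splits according to the eigenvalue of the rotation. Let $n$ be the size, for one flavor, of the block that contains the negative-helicity neutrino. With three flavors this block is

$$H(k)=H_0(k)\otimes 1_3+H_M,\qquad H_M=e_2e_1^\dagger\otimes M+e_1e_2^\dagger\otimes M^\dagger. \tag{1}$$

The lattice is flavor blind: $\nu_e,\nu_\mu,\nu_\tau$ have the same Hermitian matrix $H_0$ and are mixed only by the mass matrix $M$.

The vectors $e_1,e_2\in\mathbb C^n$ select the two fields joined by the mass term. The first is the active field. The second is its conjugate for Majorana neutrinos, where $M=M^T$, and the right-handed field for Dirac neutrinos. We make three assumptions.

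**(i) Locality.** The couplings decay at least exponentially with distance. Thus $H_0,e_1,e_2$ are real analytic in $k$, with period $2\pi/a$.

**(ii) Continuum limit.** The kernel of $H_0(0)$ has an orthonormal basis $u_0,v_0$ in which the restriction of $H_0'(0)$ is $\mathrm{diag}(1,-1)$. At $k=0$,

$$e_1^\dagger u_0=e_2^\dagger v_0=1,\qquad e_1^\dagger v_0=e_2^\dagger u_0=0. \tag{2}$$

This says that (1) reduces to the usual matrix $\begin{pmatrix}k&M^\dagger\\ M&-k\end{pmatrix}$ at low energy.

**(iii) No doublers.** $H_0(k)$ is invertible unless $k$ is a multiple of $2\pi/a$.

We say that the lattice has range $R$ if $H_0$ is a trigonometric polynomial of degree at most $R$ in $ka$, and $e_1,e_2$ are constant. The antineutrino block is treated in the same way.

## 2.2. Neutrino oscillations: basic equations

Flavor evolves with a $3\times3$ effective Hamiltonian $h$, and

$$P_{\alpha\to\beta}=\left|\langle\beta|e^{-ihL}|\alpha\rangle\right|^2. \tag{3}$$

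We write $K=M^\dagger M$ and $m=\|M\|$, which is the largest mass. For a Hermitian matrix $X$, let $\mathrm{spr}\,X$ be the difference between its largest and smallest eigenvalues. This is a seminorm, and $\mathrm{spr}\,h$ is the largest oscillation frequency. In a continuous space $h=k+K/2k$, so this frequency falls as $1/k$.

CP violation in oscillations is measured by the Jarlskog invariant $J$ [13], through

$$I\equiv|\mathrm{Im}(K_{e\mu}K_{\mu\tau}K_{\tau e})|=|J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}|. \tag{4}$$

## 2.3. Neutrino oscillations in a discrete space: vacuum

We take $a=1$ during the derivation. All constants in the error terms depend only on the lattice.

**The neutrino branch.** By Rellich's theorem [14, Sec. II.6], an analytic Hermitian family on the real line has real analytic eigenvalues $\lambda_j(k)$ and real analytic orthonormal eigenvectors $u_j(k)$. These branches may cross.

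At a multiple of $2\pi$ exactly two branches vanish. Differentiating $H_0u_j=\lambda_ju_j$ and projecting on the kernel shows that their slopes are $+1$ and $-1$. Their eigenvectors there are $u_0$ and $v_0$ respectively, up to phases. Let $\varepsilon(k),u(k)$ be the branch with slope $+1$ at $k=0$, with $u(0)=u_0$. Define

$$z(k)=(u^\dagger e_2)(e_1^\dagger u). \tag{5}$$

Each function $\varepsilon(k+2\pi j)$, $j\in\mathbb Z$, is an analytic eigenvalue of $H_0(k)$, so it is one of the $n$ branches. Two of these functions must coincide. Hence $\varepsilon$ is periodic, and it has a smallest positive zero $k_1$.

By (iii), $k_1$ is a multiple of $2\pi$. Since $\varepsilon>0$ on $(0,k_1)$, the slope at $k_1$ is $-1$. Therefore $u(k_1)$ equals $v_0$ up to a phase, and (2) gives $|u^\dagger e_2|=1$ at $k_1$.

The analytic function $u^\dagger e_2$ is thus not identically zero. It vanishes at $k=0$, where $e_1^\dagger u=1$. It follows that

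$$z(k)=\zeta k^q+O(k^{q+1}),\qquad \zeta\neq0, \tag{6}$$

for some finite integer $q\ge1$.

**A bound on $q$.** Suppose that the lattice has range $R$. Merge identical branches, let $\Pi_j(k)$ be the corresponding analytic projectors, and put $w_j=\|\Pi_je_2\|^2$. Keep only the $N\le n$ branches for which $w_j\not\equiv0$. Then $e_2^\dagger H_0^le_2=\sum_jw_j\lambda_j^l$, and the Vandermonde formula gives

$$\det\left(e_2^\dagger H_0^{\,i+l}e_2\right)_{i,l=0}^{N-1}=\prod_jw_j\prod_{i<j}(\lambda_i-\lambda_j)^2. \tag{7}$$

The right side is not identically zero. The left side is a trigonometric polynomial of degree at most $RN(N-1)$, so its zeros have order at most $2RN(N-1)$.

Both light branches occur in (7). The neutrino branch has a weight of order $k^{2q}$, and the other light branch has weight 1 at $k=0$. Their squared difference is of order $k^2$. Hence $2q+2\le2Rn(n-1)$.

**The effective Hamiltonian.** For small $k>0$, the level $\varepsilon$ lies at a distance of at least $k$ from the rest of the spectrum of $H_0$, while $\|H_M\|=O(m)$. If $m/k$ is below a small constant, the Schrieffer–Wolff expansion converges [14,15]. It provides a unitary operator $1+O(m/k)$ that maps $u\otimes\mathbb C^3$ onto an exact invariant subspace of $H$. The flavor states $u\otimes|\alpha\rangle$ therefore obey (3) up to $O(m/k)$, uniformly in time, with

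$$h=\varepsilon+u^\dagger H_Mu+\sum_{u_j\neq u}\frac{(u^\dagger H_Mu_j)(u_j^\dagger H_Mu)}{\varepsilon-\lambda_j}+O(m^3/k^2). \tag{8}$$

The first-order term is $zM+\bar zM^\dagger$. For the other light branch, (2) gives $u_j^\dagger H_Mu=M+O(mk)$ up to a phase, and the denominator is $2k+O(k^2)$. This branch contributes $K/2k+O(m^2)$. The remaining branches contribute $O(m^2)$. Restoring $a$, we have proved the following.

**Result 1.** *For every lattice satisfying (i)–(iii), there are an integer $q\ge1$ and a number $\zeta=|\zeta|e^{i\varphi}\ne0$, both independent of $M$, such that for $m\ll k\ll1/a$*

$$h=\varepsilon(k)+\frac{K}{2k}+2|\zeta|(ka)^qA+O\!\left(m(ka)^{q+1}+m^2a+\frac{m^3}{k^2}\right), \tag{9}$$

$$A=\tfrac12\left(e^{i\varphi}M+e^{-i\varphi}M^\dagger\right). \tag{10}$$

*If the lattice has range $R$, then $q\le Rn(n-1)-1$.*

Unless $A$ is a multiple of the identity, the new term overtakes the usual one at

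$$k_*\sim a^{-1}(ma)^{1/(q+1)}. \tag{11}$$

For a fixed lattice this is far below the cutoff when $ma\ll1$. Above $k_*$, the largest oscillation frequency increases with energy.

**Examples of large $q$.** The power $q$ can be raised by a domain-wall construction [16]. For even $n$, take

$$H_0=\begin{pmatrix}\sin k&D^\dagger\\ D&-\sin k\end{pmatrix},\qquad D=(1-\cos k)^R+\mathcal N, \tag{12}$$

where $\mathcal N$ is the nilpotent Jordan block of size $n/2$, and let $e_1=u_0$, $e_2=v_0$. Near $k=0$ all singular values of $D$ but one tend to 1. The last is therefore asymptotic to $\det D\propto k^{Rn}$, and $|z|$ is asymptotic to this value divided by $2k$. So $q=Rn-1$. In particular, the bound in Result 1 is attained for $n=2$ and every $R$.

**Other directions.** Suppose that the neutrinos are Majorana, that the lattice is CPT invariant, and that locality and the continuum limit hold in three dimensions. CPT is antiunitary, preserves $\mathbf k$ and squares to $-1$. The light positive-energy level is then a Kramers doublet, with a projector $\Pi(\mathbf k)$ that is analytic in a punctured ball around $\mathbf k=0$.

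Write the mass term as

$$X\otimes M+X^\dagger\otimes M^\dagger=(X+X^\dagger)\otimes\mathrm{Re}\,M+i(X-X^\dagger)\otimes\mathrm{Im}\,M .$$

The two Hermitian operators $X+X^\dagger$ and $i(X-X^\dagger)$ commute with CPT, so they act as numbers on the doublet. The first-order term is again $zM+\bar zM^\dagger$, with $z=\frac12\mathrm{Tr}\,\Pi X$. This function is analytic on a connected set and is not identically zero on the axis. It is therefore nonzero at almost every $\mathbf k$ in the ball.

## 2.4. Neutrino oscillations in a discrete space: CP violation

The splitting in (9) would be absent if $A$ were a multiple of the identity. This requires a special relation between the phases of $M$ and of the lattice, like maximal twist in lattice QCD [17]. For Majorana neutrinos, CP violation excludes it.

Since $M$ is symmetric, $e^{i\varphi}M=A+iS$ with $A$ and $S$ real and symmetric, and $\|S\|\le m$. Then

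$$K=A^2+S^2+i[A,S],\qquad \mathrm{Im}\,K=[A,S]. \tag{13}$$

Subtracting from $A$ the midpoint of its spectrum gives

$$\|\mathrm{Im}\,K\|\le m\ \mathrm{spr}\,A. \tag{14}$$

Assume $I\ne0$. Write $K_{\mu\tau},K_{\tau e},K_{e\mu}$ as $\rho_je^{i\theta_j}$, $j=1,2,3$, and put $g_j=\rho_j\sin\theta_j$. The real antisymmetric matrix $\mathrm{Im}\,K$ has norm $(\sum_j g_j^2)^{1/2}$. Using $|\sin\sum_j\theta_j|\le\sum_j|\sin\theta_j|$ and the Cauchy–Schwarz inequality,

$$I\le\rho_1\rho_2\rho_3\sum_j\frac{|g_j|}{\rho_j}\le\|\mathrm{Im}\,K\|\,\left(\rho_1^2\rho_2^2+\rho_2^2\rho_3^2+\rho_3^2\rho_1^2\right)^{1/2}. \tag{15}$$

Next suppose that $[A,K]=0$. The imaginary part of this equation is $[A,[A,S]]=0$. In an eigenbasis of $A$ it reads $(A_{ii}-A_{jj})^2S_{ij}=0$, so $[A,S]=0$. Then $K$ is real and $I=0$, a contradiction. Combining these facts with (9) gives the following.

**Result 2.** *For Majorana neutrinos with $I\ne0$, and for all Majorana and lattice phases,*

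$$\mathrm{spr}\,A\ \ge\ \mu\equiv\frac{|J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}|}{m\left(\rho_1^2\rho_2^2+\rho_2^2\rho_3^2+\rho_3^2\rho_1^2\right)^{1/2}}>0,\qquad [A,K]\ne0. \tag{16}$$

*Consequently, on every lattice satisfying (i)–(iii),*

$$\mathrm{spr}\,h\ \ge\ 2|\zeta|\,\mu\,(ka)^q-O\!\left(m(ka)^{q+1}+m^2/k\right), \tag{17}$$

*and the mixing matrix above $k_*$ differs from the low-energy one.*

The condition $I\neq0$ cannot be dropped. If $I=0$, a rephasing of the flavors makes $K$ real, and $M=ie^{-i\varphi}\sqrt K$ has $A=0$. For Dirac neutrinos, or for $I=0$, the exceptions are the matrices $M$ in the real linear subspace $A\propto1$.

The number $\mu$ depends only on the oscillation parameters and the largest mass. As an example, take

- $m_1=0$, $\Delta m^2_{21}=7.5\times10^{-5}\ \mathrm{eV}^2$ and $\Delta m^2_{31}=2.5\times10^{-3}\ \mathrm{eV}^2$;
- $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, $\theta_{23}=\pi/4$ and $\delta=-\pi/2$.

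Then $I\simeq1.5\times10^{-11}\ \mathrm{eV}^6$, $\rho_1\simeq1.2\times10^{-3}\ \mathrm{eV}^2$ and $\rho_2=\rho_3\simeq2.6\times10^{-4}\ \mathrm{eV}^2$. This gives $\mu\simeq7\times10^{-4}$ eV.

## 2.5. Neutrino oscillations in a discrete space: two-component lattices

Result 1 does not fix the size of $\zeta$. We can bound the size of the effect when the lattice is CPT invariant and carries one two-component field $\psi$ per flavor.

The general quadratic Hamiltonian has terms $\psi_{\mathbf k}^\dagger C(\mathbf k)\psi_{\mathbf k}$ and $\psi_{-\mathbf k}^TF(\mathbf k)\psi_{\mathbf k}+\mathrm{h.c.}$ Fermi statistics gives $F(-\mathbf k)=-F(\mathbf k)^T$. The antiunitary CPT map $\psi(\mathbf x)\to i\psi^\dagger(-\mathbf x)$ gives $C(-\mathbf k)=-C(\mathbf k)$ and $F^T=-F$.

Thus $C=d+\mathbf s\cdot\boldsymbol\sigma$ with $d$ and $\mathbf s$ odd, and $F$ is proportional to $W\sigma_2$ with $W$ even. In the basis $(\psi_{\mathbf k},\,i\sigma_2\psi^\dagger_{-\mathbf k})$,

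$$H=d+\begin{pmatrix}\mathbf s\cdot\boldsymbol\sigma&\mathcal M^\dagger\\ \mathcal M&-\mathbf s\cdot\boldsymbol\sigma\end{pmatrix},\qquad \mathcal M=W(\mathbf k)+M,\qquad W(0)=0. \tag{18}$$

Put $\Omega=(|\mathbf s|^2+\mathcal M^\dagger\mathcal M)^{1/2}$. On the subspace $\mathbf s\cdot\boldsymbol\sigma=|\mathbf s|$, the vectors $(x,\ \mathcal M(\Omega+|\mathbf s|)^{-1}x)$ form an invariant subspace, on which $H$ acts as $x\mapsto(d+\Omega)x$. So in every direction, and without approximation,

$$h=d+\Omega,\qquad \Omega^2=|\mathbf s|^2+|W|^2+K+2|W|A, \tag{19}$$

where $A$ is given by (10) with $\varphi=-\arg W$.

At the point $k=\pi/a$ on the axis, the odd periodic functions $d$ and $\mathbf s$ vanish. The doubler there has the gap $\Delta=|W(\pi/a)|$, which is positive by (iii). For range $R$, the even function $W$ on the axis has the form

$$W=y\,Q(y),\qquad y=\sin^2(ka/2),\qquad \deg Q\le R-1,\qquad |Q(1)|=\Delta. \tag{20}$$

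Chebyshev's inequality [18] states that a polynomial of degree at most $l$, bounded in modulus by 1 on $[-1,1]$, is bounded by the Chebyshev polynomial $T_l(x)$ at every $x\ge1$. Applying it to $Q$, and using (16) in (19), we obtain the following.

**Result 3.** *For a lattice (18) of range $R$, and any momentum window $0\le k_-<k_+\le\pi/a$ on the axis,*

$$\max_{k_-\le k\le k_+}\frac{|W(k)|}{\sin^2(ka/2)}\ \ge\ \frac{\Delta}{T_{R-1}\!\left(\dfrac{2-y_+-y_-}{y_+-y_-}\right)},\qquad y_\pm=\sin^2(k_\pm a/2). \tag{21}$$

*This bound is sharp. At every momentum, $\mathrm{spr}\,\Omega^2\ge2\mu|W|-\mathrm{spr}\,K$.*

For sharpness, let $Q$ be the Chebyshev polynomial rescaled to $[y_-,y_+]$, with $Q(1)=\Delta$. Take $d=0$, $s_j=-\sin(k_ja)/a$ and $W=\sum_jy_jQ(y_j)$, where $y_j=\sin^2(k_ja/2)$. At the seven nonzero momenta where $\mathbf s=0$, $W$ equals $\Delta$, $2\Delta$ or $3\Delta$. This lattice has no doublers and gives equality in (21).

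**Nearest neighbors.** With only nearest-neighbor couplings and cubic symmetry, $W=\Delta\sum_j\sin^2(k_ja/2)$, after its phase is absorbed in $M$. Write $\Delta=2r/a$, so that $r$ is the common value of the parameters $B_i$ of [6,7]. At leading order, (19) gives the isotropic Hamiltonian

$$h\simeq E+\frac{K}{2E}+\frac{raE}{2}A. \tag{22}$$

For two flavors and a real mass matrix with eigenvalues $m_2,m_3$,

$$P_{\mu\to\tau}=\sin^22\theta\ \sin^2\left[\left(\frac{m_3^2-m_2^2}{4E}+\frac{ra\,(m_3-m_2)E}{4}\right)L\right]. \tag{23}$$

The lattice phase is of first order in $a$. It measures $m_3-m_2$, so it is sensitive to the absolute mass scale.

IceCube writes such a term as $-E\,\mathring c^{(4)}$. With the diagonal entries set to zero, it finds $|\mathrm{Re}\,\mathring c^{(4)}_{\mu\tau}|<2.7\times10^{-28}$ at 90% C.L. [4]. For $\theta=\pi/4$, the traceless part of our term has exactly this form, with $|\mathring c^{(4)}_{\mu\tau}|=ra(m_3-m_2)/4$. Taking $m_3-m_2=0.041$ eV, as for a normal hierarchy with $m_1=0$, we obtain

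$$ra<5.2\times10^{-33}\ \mathrm m,\qquad \frac1{ra}>3.8\times10^{16}\ \mathrm{GeV}. \tag{24}$$

For comparison, [6] adopts $1/a\gtrsim10^{10}$ GeV, and the cosmic-ray bound on a space-time Wilson lattice is about $10^{11}$ GeV [19].

The limit (24) depends on the stated masses and phases. With Majorana phases, $m_3-m_2$ is replaced by $m_3\cos\varphi_3-m_2\cos\varphi_2$, which can be small.

Result 2 gives a statement that holds for all phases. The last term of (22) has a larger spread than the mass term whenever $E^2>\mathrm{spr}\,K/(ra\mu)$. If $ra$ is the Planck length and the parameters are those of Sec. 2.4, this happens above about 0.2 PeV. That energy is within the range of astrophysical flavor measurements [5].

## 2.6. Neutrino oscillations in a discrete space: normal media

In matter we use the standard forward-scattering equation $i\,d\nu/dx=[h+V(x,E)]\nu$. The potential $V$ is real and flavor diagonal. Its profile and energy dependence are arbitrary.

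First let space be continuous. In the interaction picture with respect to $V$, and after removal of a common phase, the generator has norm $\mathrm{spr}\,K/4E$. Since $V$ changes no flavor,

$$\sum_{\beta\ne\alpha}P_{\alpha\to\beta}\le\left(\frac{L\ \mathrm{spr}\,K}{4E}\right)^2. \tag{25}$$

This is the familiar loss of conversion at high energy, and it holds for every such medium. The potential can contribute to the oscillation phase, as noted in [7], but it cannot sustain the conversion.

Now let space be discrete, and put $w=\max_x\mathrm{spr}(h+V)$. After removal of a common phase, the generator has norm at most $w/2$. The remainder after the first-order Dyson term is then at most $w^2L^2/8$. The potential does not enter the off-diagonal part of the first-order term, so

$$\sqrt{P_{\alpha\to\beta}}\ \ge\ |h_{\alpha\beta}|L-\frac{w^2L^2}{8},\qquad\alpha\ne\beta. \tag{26}$$

At $L=4|h_{\alpha\beta}|/w^2$ this gives $P_{\alpha\to\beta}\ge4|h_{\alpha\beta}/w|^4$.

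In normal media $V=\mathrm{diag}(\sqrt2G_Fn_e,0,0)$ does not grow with energy. Once the lattice term in (9) dominates, the lower bound approaches

$$4\left(\frac{|A_{\alpha\beta}|}{\mathrm{spr}\,A}\right)^4, \tag{27}$$

at a distance that decreases as $E^{-q}$. Conversion thus persists in every channel with $A_{\alpha\beta}\neq0$, while the continuum bound (25) tends to zero. In the special case that $A$ is diagonal and nondegenerate, the lattice term instead suppresses the ordinary mixing.

## 2.7. Neutrino oscillations in a discrete space: nuclear media

For nuclear matter, [7] uses a potential $V=E\,\mathrm{diag}(\eta_e,\eta_\mu)$ with $\eta_\mu-\eta_e\sim10^{-14}$. It grows with energy, but it is flavor diagonal. Equation (25) therefore still applies, and this potential cannot imitate the conversion caused by discreteness.

It can hide that conversion. For two flavors at uniform density,

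$$P_{e\to\mu}\le\frac{4|h_{e\mu}|^2}{\left[h_{\mu\mu}-h_{ee}+E(\eta_\mu-\eta_e)\right]^2+4|h_{e\mu}|^2}. \tag{28}$$

For the Hamiltonian (22) at high energy, this is at most of order $[ram/(\eta_\mu-\eta_e)]^2$, which is negligible. The signal should be sought in vacuum or in normal media.

In conclusion, on the lattices considered here a term that grows with energy is a necessary part of the oscillation Hamiltonian, even when space treats all flavors alike. For Majorana neutrinos with CP-violating oscillations, it always splits the flavors and changes their mixing.

The assumptions set the scope of this statement. If doublers are allowed, one can take $W=0$. If the couplings decay more slowly than exponentially, $W$ can vanish on a neighborhood of $k=0$.

The mass term must also be a product of two local fields, as in (1). With Pauli matrices $\tau_j$ and $H_0=\tau_3\sin k+\tau_1(1-\cos k)$, replacing $e_2e_1^\dagger$ by $\frac14[(1+\cos k)\tau_1-\tau_3\sin k]-\frac i2\tau_2$ cancels the first-order term exactly. This is a tuning of the Ginsparg–Wilson type [20].

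We have not treated discrete time, random discrete spaces, radiative corrections, or the removal of doublers by strong interactions [21].
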